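# A first-jump proof of Joulin's Poisson-type deviation inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joulin (2009) proved a Poisson-type deviation inequality for empirical means of Markov jump processes with positive Wasserstein curvature. We give a one-page proof with the same constants, allowing unbounded jump rates and unbounded Lipschitz observables. We condition on the first jump twice, once for the mean and once for the exponential moment, and compare the two by induction on the number of jumps. The proof uses no martingales, stochastic calculus, tensorization or time discretization.

## 1. The theorem

Let $(\mathcal X,d)$ be a Polish metric space, and write $\|f\|$ for the Lipschitz seminorm of $f$. Let $X$ be a Markov jump process on $\mathcal X$ with semigroup $(P_s)$ and rate kernel $Q$. The total rates $q(x)=Q(x,\mathcal X)$ are finite but need not be bounded. Without loss of generality $Q(x,\{x\})=0$. We write $Qh(x)=\int h(z)\,Q(x,dz)$.

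Started from $x$, the process waits for an exponential time $T$ of rate $q(x)$, jumps, and then starts afresh from $X_T$, with

$$
\mathbb P_x(T\in ds,\ X_T\in dz)=e^{-q(x)s}\,ds\,Q(x,dz). \tag{J}
$$

As usual, the number $N_t$ of jumps in $[0,t]$ is almost surely finite. This convention is explicit in [6], on which [7] builds, but is not restated in [7]. The appendix shows that the theorem also holds without it.

Joulin's hypotheses, with constants $\sigma,b,V>0$, are the following.

**(H1)** Each $P_s(x,\cdot)$ has a finite first moment, and $\|P_sf\|\le e^{-\sigma s}\|f\|$ for every Lipschitz $f$ and every $s\geq 0$.

**(H2)** All jumps have length at most $b$, and $\int d(x,z)^2\,Q(x,dz)\le V^2$ for every $x$.

By (J), the bound on the jumps gives $d(x,z)\le b$ for $Q(x,\cdot)$-almost every $z$.

The statement involves the stationary distribution $\pi$. It is classical that under (H1) it exists, is unique and has a finite first moment [3, Theorem 5.23]. This is an application of Banach's fixed point theorem in the Wasserstein distance. Put

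$$
m(x)=\int d(x,z)\,\pi(dz),\qquad g(v)=(1+v)\log(1+v)-v .
$$

**Theorem** (Joulin [7, Theorem 2.6]). *Assume (H1) and (H2). Let $\phi$ be a nonconstant Lipschitz function, let $t>0$, and put $\ell=(1-e^{-\sigma t})/\sigma$. For every $x\in\mathcal X$ and $y>0$,*

$$
\mathbb P_x\left(\left|\frac1t\int_0^t\phi(X_s)\,ds-\pi(\phi)\right|\ge y+\frac{\ell\|\phi\|\,m(x)}{t}\right)
\le 2\exp\left\{-\frac{V^2t}{b^2}\,g\!\left(\frac{by}{V^2\ell\|\phi\|}\right)\right\}.
$$

The term $\ell\|\phi\|m(x)/t$ is Joulin's $M_t^x$, so this is exactly inequality (2.7) of [7].

## 2. Earlier proofs and what is new

Each proof below bounds the exponential moment of $A_t=\int_0^tf(X_s)\,ds$ for Lipschitz $f$, and then applies Chernoff's method.

**Joulin [7]** first treats $f(X_t)$. He computes the predictable bracket of the martingale $P_{t-s}f(X_s)$, invokes an exponential supermartingale theorem [9, Lemma 23.19], and truncates to handle unbounded $f$. Two inductions extend the estimate to functions of $(X_{t_1},\dots,X_{t_n})$. A limit of Riemann sums then gives the theorem.

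**Redig and Völlering [11]** avoid tensorization by working with the martingale $M_s=\mathbb E[A_t\mid\mathcal F_s]$. They compute the infinitesimal conditional moments of all orders of its increments, and sum them to get a differential inequality for the exponential moment. Their theorem concerns Feller processes, and assumes regularity and generator-domain conditions of every order.

**Pepin [10]** recovers and extends Joulin's results using the same martingale. He identifies its jumps and its predictable bracket, and applies concentration inequalities for martingales. This is the simplest earlier route I know. In the present setting, with $u_s(x)=\mathbb E_xA_s$, it has three parts before the Chernoff step:

1. Bound the Lipschitz seminorm of $u_s$.
2. Identify the bracket of $M_s=A_s+u_{t-s}(X_s)$. This uses the martingale problem or the compensator of the jump measure, for an unbounded time-dependent function and unbounded rates.
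3. Apply the exponential inequality for discontinuous martingales. Its standard proof uses Itô's formula with jumps, localization, and an elementary bound on $e^\Delta-1-\Delta$.

Related Gaussian-then-exponential bounds are proved in [8] for empirical means in discrete time, and in [1] for a function of the chain at a single time.

**What is new** here is the proof. It keeps part 1 and the elementary bound on $e^\Delta-1-\Delta$. It replaces everything else in parts 2 and 3 by two uses of (J), namely formulas (4) and (6) below. The observation is that, for a suitable constant $c$, the function $e^{u_s+cs}$ is a supersolution of the first-jump equation for $\mathbb E_xe^{A_s}$.

This also removes the technical work caused by unboundedness. Each calculation takes place at one fixed state $x$, where $q(x)$ and $f(x)$ are just numbers. The induction uses only positivity. So $f$ and $Q$ are never approximated, and exponential integrability need not be known in advance.

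The ingredients are not new. The function $u_s$ is central in [10, 11]. The elementary bound is of the kind used by Bennett [2]. Induction on the number of jumps is the device behind Feller's minimal solution of the backward equation [5]. To my knowledge they have not previously been combined to prove this theorem. The martingale methods remain more general, since they also cover diffusions.

## 3. The proof

For Lipschitz $f$, invariance of $\pi$ and (H1) give

$$
|P_sf(x)-\pi(f)|=\left|\int\big(P_sf(x)-P_sf(z)\big)\,\pi(dz)\right|\le e^{-\sigma s}\|f\|\,m(x). \tag{1}
$$

Fix such an $f$. For $0\le r\le t$, put

$$
A_r=\int_0^rf(X_s)\,ds,\qquad u_r(x)=\mathbb E_xA_r=\int_0^rP_sf(x)\,ds .
$$

Integrability and the use of Fubini's theorem are justified by (1) applied to $|f|$. The function $u_r(x)$ is continuous in $r$, and (H1) gives $\|u_r\|\le a:=\ell\|f\|$. We shall prove that

$$
\mathbb E_xe^{A_r}\le w_r(x):=e^{u_r(x)+cr},\qquad\text{where } c=\frac{V^2}{b^2}\big(e^{ab}-1-ab\big). \tag{2}
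$$

Given a state $x$, write $q=q(x)$, $k=q-f(x)$ and $\Delta_s(z)=u_s(z)-u_s(x)$. For $Q(x,\cdot)$-almost every $z$ and all $s\le t$,

$$
|\Delta_s(z)|\le a\,d(x,z)\le ab. \tag{3}
$$

**Step 1: the mean.** The time before the first jump contributes $f(x)\,\mathbb E_x(T\wedge r)=f(x)\int_0^re^{-q(r-s)}ds$ to $u_r(x)$. A first jump to $z$ at time $r-s$ contributes a further $u_s(z)$. Hence, by (J),

$$
u_r(x)=\int_0^re^{-q(r-s)}\big(f(x)+Qu_s(x)\big)\,ds. \tag{4}
$$

By (3) and dominated convergence, $Qu_s(x)$ is continuous in $s$. So $u_s(x)$ is continuously differentiable in $s$, and differentiating (4) gives

$$
\partial_su_s(x)=f(x)+\int\Delta_s(z)\,Q(x,dz).
$$

**Step 2: exponentiation.** By (3),

$$
e^{\Delta_s(z)}-1-\Delta_s(z)\le\sum_{j\ge2}\frac{(a\,d(x,z))^j}{j!}\le\frac{d(x,z)^2}{b^2}\big(e^{ab}-1-ab\big).
$$

Integrate against $Q(x,dz)$. By Step 1 and (H2),

$$
\int e^{\Delta_s(z)}\,Q(x,dz)\le k+\partial_su_s(x)+c .
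$$

Multiplying by $e^{ks}w_s(x)$ gives

$$
e^{ks}\,Qw_s(x)\le\partial_s\big(e^{ks}w_s(x)\big). \tag{5}
$$

**Step 3: induction on the number of jumps.** Let $F^n_r(x)=\mathbb E_x\big[e^{A_r}\mathbf 1_{\{N_r<n\}}\big]$. We claim that $F^n\le w$ on $[0,t]\times\mathcal X$. This is clear for $F^0=0$.

Suppose it holds for $n$. Either there is no jump by time $r$, or the first jump occurs at some time $r-s$. So (J), the induction hypothesis, (5) and $w_0=1$ give

$$
\begin{aligned}
F^{n+1}_r(x)&=e^{-kr}+\int_0^re^{-k(r-s)}\,QF^n_s(x)\,ds\\
&\le e^{-kr}\Big(1+\int_0^re^{ks}\,Qw_s(x)\,ds\Big)\ \le\ w_r(x).
\end{aligned}\tag{6}
$$

This proves the claim. Since $N_r<\infty$ almost surely, monotone convergence yields (2).

**Step 4: Chernoff's bound.** Put

$$
S=\frac1t\int_0^t\phi(X_s)\,ds,\qquad v=\frac{by}{V^2\ell\|\phi\|},\qquad \lambda=\frac{\log(1+v)}{b\ell\|\phi\|}.
$$

Apply (2) with $r=t$ and $f=\pm\lambda\phi$, so that $ab=\log(1+v)$. Markov's inequality gives

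$$
\mathbb P_x\big(\pm(S-\mathbb E_xS)\ge y\big)\le e^{ct-\lambda ty}
=\exp\Big\{\frac{V^2t}{b^2}\big(v-\log(1+v)-v\log(1+v)\big)\Big\}
=e^{-V^2t\,g(v)/b^2}.
$$

Finally, averaging (1) over $s\in[0,t]$ gives $|\mathbb E_xS-\pi(\phi)|\le\ell\|\phi\|m(x)/t$. Adding the two tail bounds proves the theorem. $\qquad\blacksquare$

## 4. Remarks

**Other metrics.** Section 3 uses no topology on $\mathcal X$, only measurability of $d$ and $\phi$. It therefore also covers the trivial metric $\mathbf 1_{\{x\ne z\}}$ on an uncountable state space, which is discussed in [7].

**A sharper bound.** At time $s$ we may replace $a$ in (3) by $a_s=\|f\|(1-e^{-\sigma s})/\sigma$. Let $c_s$ be the corresponding value of $c$, and take $w_r=\exp\big(u_r+\int_0^rc_s\,ds\big)$. The same three steps give

$$
\log\mathbb E_xe^{A_t-\mathbb E_xA_t}\le\frac{V^2}{b^2}\int_0^t\big(e^{ba_s}-1-ba_s\big)\,ds .
$$

This improves (2). Bounds of this time-integrated form appear in [11] under the regularity assumptions made there.

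## Appendix. If jumps may accumulate

This appendix is not needed for jump processes in the usual sense. It covers the widest reading of the definition in [7], in which $X$ is only assumed to be a càdlàg Markov process on $(\mathcal X,d)$ with

$$
\lim_{h\downarrow0}\frac{P_h(x,B)-\mathbf 1_B(x)}{h}=Q(x,B)-q(x)\mathbf 1_B(x)\qquad\text{for all $x$ and all Borel $B$}. \tag{7}
$$

On this reading, the bracket formula used in [7] would itself need a further argument. We show that (H1) and (H2) still imply (2) at $r=t$, which is all that Step 4 needs.

By (H1), each $P_s$ preserves bounded Lipschitz functions. We use three classical facts (compare [4, Chapter I]), and recall why they hold here.

**(a) $X$ is strong Markov** for the right-continuous filtration. Approximate a stopping time from above by discrete ones. Then use right-continuity of the paths and continuity of $P_s\psi$ for bounded Lipschitz $\psi$.

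**(b) If stopping times $\tau_n$ increase to $\tau\le t$, then $X_{\tau_n}\to X_\tau$ almost surely.** The limit $Y=\lim X_{\tau_n}$ exists because the paths are càdlàg. For bounded Lipschitz $\chi$ and $\psi$, (a) gives

$$
\mathbb E_x\Big[\chi(X_{\tau_n})\,\frac1\varepsilon\int_0^\varepsilon\psi(X_{\tau_n+s})\,ds\Big]
=\mathbb E_x\Big[\chi(X_{\tau_n})\,\frac1\varepsilon\int_0^\varepsilon P_s\psi(X_{\tau_n})\,ds\Big].
$$

Letting $n\to\infty$ and then $\varepsilon\downarrow0$ gives $\mathbb E_x[\chi(Y)\psi(X_\tau)]=\mathbb E_x[\chi(Y)\psi(Y)]$. So $(Y,X_\tau)$ has the same law as $(Y,Y)$, and $X_\tau=Y$ almost surely.

**(c) (J) holds** for the exit time $T$ from the initial state $x$. By right-continuity and (7), the probability of staying at $x$ throughout $[0,s]$ is $\lim_nP_{s2^{-n}}(x,\{x\})^{2^n}=e^{-q(x)s}$. Suppose $q(x)>0$. By (a), the path stays at $X_T$ for a positive time, so $X_T\neq x$. Let $T_h$ be the first multiple of $h$ at which $X\ne x$. As $h\downarrow0$, we have $T_h\to T$ and eventually $X_{T_h}=X_T$. The variables $T_h$ and $X_{T_h}$ are independent, and for $x\notin B$,

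$$
\mathbb P_x(X_{T_h}\in B)=\frac{P_h(x,B)}{1-P_h(x,\{x\})}\longrightarrow\frac{Q(x,B)}{q(x)} .
$$

This gives (J).

Steps 1 and 2 therefore apply unchanged. The last inequality in (6) says that

$$
\mathbb E_z\big[e^{A_{T\wedge r}}\,w_{r-T\wedge r}(X_{T\wedge r})\big]\le w_r(z)\qquad(z\in\mathcal X,\ r\le t). \tag{8}
$$

Fix $x$. Call a stopping time $\tau\le t$ *good* if $\mathbb E_x[e^{A_\tau}w_{t-\tau}(X_\tau)]\le w_t(x)$. The time $0$ is good, and good times have two closure properties.

- If $\tau$ is good, let $\tau^+$ be the minimum of $t$ and the first exit time from $X_\tau$ after $\tau$. By (a) and (8), $\tau^+$ is good. Also $\tau^+>\tau$ almost surely on $\{\tau<t\}$.
- An increasing limit of good times is good. This follows from (b), the joint continuity of $w$, and Fatou's lemma.

Starting from $\tau_1=0$, choose good times $\tau_{n+1}\ge\tau_n$ with

$$
\mathbb E_x\tau_{n+1}\ge\sup\{\mathbb E_x\rho:\ \rho\text{ good},\ \rho\ge\tau_n\}-1/n .
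$$

Their limit $\tau$ is good, and so is $\tau^+$. Hence $\mathbb E_x\tau^+\le\mathbb E_x\tau+1/n$ for every $n$. This forces $\tau^+=\tau$, and so $\tau=t$, almost surely. Thus $\mathbb E_xe^{A_t}\le w_t(x)$, as required. $\qquad\blacksquare$
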